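\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{application}[theorem]{Application}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\pe}{\PP(\cE)}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\title[Okounkov bodies and rational normal curves]{Okounkov bodies on projectivized toric vector bundles and rational normal curves}
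\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonz\'alez computed the global Okounkov body of the projectivization of a rank two toric vector bundle. We consider toric vector bundles of any rank $r$ whose Klyachko subspaces are hyperplanes in linearly general position, as is automatic in rank two. If the corresponding points of $\PP^{r-1}$ lie on a rational normal curve, we give explicit inequalities for the global Okounkov body and show that the value semigroup is finitely generated. For $r\geq 4$, in characteristic different from two, we prove the converse: if the body is polyhedral for all the standard flags, then the points lie on a rational normal curve.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A flag of subvarieties on a projective variety $Z$ assigns a vector of vanishing orders to each section of each line bundle. Following Okounkov, Lazarsfeld and Musta\c{t}\u{a} \cite{LM} assembled these vectors into a closed convex cone $\Delta(Z)\subseteq\RR^{\dim Z}\times N^1(Z)_{\RR}$, the \emph{global Okounkov body}. The volumes of its fibers give the volumes of all big classes. They computed it for toric varieties, and asked whether every Mori dream space has a flag for which it is rational polyhedral.

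Gonz\'alez \cite[Theorem 5.2]{Go} computed $\Delta(\pe)$ for a rank two toric vector bundle $\cE$ on a smooth projective toric variety $X$. His flag is the preimage of an invariant flag of $X$, completed inside the fiber over the fixed point, and the resulting cone is rational polyhedral. Petersen \cite{Pe} extended the polyhedrality to rational varieties with a torus action of complexity one. In rank $r$ the torus of $X$ acts on $\pe$ with complexity $r-1$, and some hypothesis is needed. Indeed, Gonz\'alez, Hering, Payne and S\"u\ss{} \cite{GHPS} showed that the pseudoeffective cone of $\pe$ can fail to be polyhedral even when all the Klyachko subspaces are hyperplanes. George and Manon computed global Okounkov bodies when the Cox ring is generated in symmetric degree one and has a suitable prime cone \cite{GM}, and for irreducible toric bundles of rank $n$ on $\PP^n$ \cite{GM2}. Postinghel and Urbinati \cite{PU} consider Mori dream spaces in general, using flags on a tropical modification. The flag matters, since K\"uronya, Lozovanu and Maclean \cite{KLM} found non-polyhedral Okounkov bodies on Mori dream spaces.

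We study bundles of arbitrary rank $r$ whose proper nonzero Klyachko subspaces are hyperplanes. These hyperplanes form a finite set $P$ of points in $\PP^{r-1}$, which we assume to be in linearly general position. Every rank two toric bundle is of this kind. Each invariant flag of $X$ leads to \emph{standard flags} for $\pe$, defined in \S\ref{flags}, which in rank two are those of \cite{Go}. We prove the following.

\smallskip\noindent\textbf{(a)} If $P$ lies on a rational normal curve, then for every standard flag $\Delta(\pe)$ is a rational polyhedral cone, given by explicit inequalities, and the value semigroup is finitely generated (Theorem \ref{main}). There is no bound on the rank or on the number of points. For $r=2$ the hypothesis is empty, and we recover the theorem of Gonz\'alez.

\smallskip\noindent\textbf{(b)} If $r\geq4$ and the characteristic is not two, then $\Delta(\pe)$ is polyhedral for all standard flags \emph{if and only if} $P$ lies on a rational normal curve. For general $P$ and any one standard flag, it is polyhedral if and only if $|P|\leq r+2$ (Theorem \ref{converse} and Corollary \ref{iff}).

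\smallskip
In particular, finite generation of the Cox ring is not the right hypothesis for extending the theorem of Gonz\'alez. There are rank four bundles on toric surfaces for which $\pe$ is a Mori dream space and no standard flag gives a polyhedral cone (Example \ref{seven}).

A standard flag lies on $\pe$ itself when the chosen maximal cone of the fan carries at least $r-2$ of the hyperplanes. Otherwise it lies on an equivariant blow-up. Statement (b) concerns standard flags only, and it makes no claim in rank three.

The algebraic input for (a) goes back to Castravet and Tevelev \cite{CT}. They proved that the blow-up of a projective space at points of a rational normal curve has a Cox ring generated by determinants and exceptional divisors, by restricting to an exceptional divisor and arguing inductively. Laface, Postinghel and Santana S\'anchez \cite{LPS} used this restriction to compute the dimensions of the linear systems. We observe that a standard flag performs exactly these successive restrictions, and that they are governed by convex conditions. For (b), two Cremona transformations turn the beginning of the flag into a Cayley cubic surface and one of its lines. The obstruction then comes from a pencil of plane sections.

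In \S\ref{prelim} we define the flags and reduce the problem to one about leading monomials. We solve that problem for points on a rational normal curve in \S\ref{forms}, and deduce (a) in \S\ref{body}. We prove (b) in \S\ref{necessity} and give examples in \S\ref{examples}.

\section{Okounkov bodies and bundles of hyperplane type}\label{prelim}

We work over an algebraically closed field, and write $t_+=\max\{t,0\}$.

\subsection{Okounkov bodies}
Let $Z$ be a smooth projective variety. An ordered system of local coordinates at a smooth point of a projective birational model of $Z$ defines a flag, by setting the coordinates equal to zero one after another. For a nonzero section $s$ of a line bundle $\mathcal L$ on $Z$, the vector $\nu(s)$ is the lexicographically smallest exponent in the Taylor expansion of $s$. The pairs $(\nu(s),[\mathcal L])$ form the \emph{value semigroup} $\Gamma(Z)$, and $\Delta(Z)$ is the closed convex cone that they span; see \cite[\S4]{LM}.

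\subsection{Bundles of hyperplane type}
Let $X$ be a smooth projective toric variety of dimension $n$, with character lattice $M$, primitive ray generators $v_1,\dots,v_d$ and invariant divisors $D_1,\dots,D_d$. Let $\cE$ be a toric vector bundle of rank $r\geq2$, with fiber $E$ over the unit of the torus. Let $\pi\colon\pe\to X$ be the bundle of rank one quotients. We use the conventions of \cite[\S2]{Go} for the Klyachko filtrations \cite{Kl}.

A point $q\in\PP(E)$ corresponds to a hyperplane $E_q\subset E$, and $\Sym^wE$ is the space of forms of degree $w$ on $\PP(E)$. Choose $e\in E\smallsetminus E_q$, and write a nonzero form as $f=\sum e^if_i$ with $f_i\in\Sym^{w-i}E_q$. Let $\delta_q(f)$ be the largest $i$ with $f_i\neq0$. We call this $f_i$ the \emph{top coefficient} of $f$ at $q$; it is well defined up to a scalar. We have $\delta_q(f)=w-\mult_qf$. This is also the degree in $\mu$ of $f(\xi+\mu q)$, where $q$ is represented by a vector and $\xi$ is a general vector.

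\begin{definition}
The bundle $\cE$ is of \emph{hyperplane type} if for every $j$ there are integers $a_j\leq b_j$ such that the filtration of the ray $v_j$ is
\[
\cE^{j}(i)=\begin{cases}E&\text{if } i\leq a_j,\\ E_{q(j)}&\text{if } a_j<i\leq b_j,\\ 0&\text{if } i>b_j,\end{cases}
\]
and if the set $P=\{q(j)\mid a_j<b_j\}\subset\PP(E)$ is in linearly general position. The last condition means that any $r$ or fewer of its points are independent.
\end{definition}

Different rays may give the same point. When $a_j=b_j$ there is no point $q(j)$, and we read any product with the factor $b_j-a_j$ as zero. By \cite[Example 3.3 and Corollary 3.5]{Go}, evaluation at the unit identifies the nonzero sections of weight $u\in M$ of $\cO_{\pe}(w)\otimes\pi^*\cO_X(\sum w_jD_j)$ with the nonzero $f\in\Sym^wE$ such that
\begin{equation}\label{sections}
(b_j-a_j)\,\delta_{q(j)}(f)\leq b_jw+w_j-\langle u,v_j\rangle\qquad(1\leq j\leq d).
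\end{equation}

\subsection{Standard flags}\label{flags}
Choose a maximal cone $\tau$ and an ordering of its rays, say $v_1,\dots,v_n$. Let $v_1^*,\dots,v_n^*$ be the dual basis of $M$. We normalize $w_1=\dots=w_n=0$, so that $w_{n+1},\dots,w_d,w$ are coordinates on $N^1(\pe)$.

Let $p_1,\dots,p_m$ be the distinct points among $q(1),\dots,q(n)$, in order of first appearance. They are independent, by Klyachko's compatibility condition. Extend them to independent points $p_1,\dots,p_r$, using points of $P$ as long as there are any left, and set $\overline P=P\cup\{p_1,\dots,p_r\}$. A basis $e_1,\dots,e_r$ of $E$ dual to the $p_i$ splits the filtrations of $\tau$. It therefore splits $\cE$ over $U_\tau$, with characters $u_1,\dots,u_r$ given for $j\leq n$ by
\[
\langle u_i,v_j\rangle=a_j\ \text{ if } q(j)=p_i,\qquad \langle u_i,v_j\rangle=b_j\ \text{ otherwise}.
\]
Thus $\pi^{-1}(U_\tau)=\mathbf A^n\times\PP^{r-1}$, with coordinates $\zeta_j=\chi^{v_j^*}$ and homogeneous coordinates $z_i=\chi^{-u_i}e_i$.

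If $m\geq r-2$, the \emph{standard flag} is the invariant flag on $\pe$ with local coordinates
\[
\zeta_1,\dots,\zeta_n,\ z_r/z_1,\dots,z_2/z_1.
\]
It is the preimage of an invariant flag of $X$, followed by a linear flag in the fiber. If $m<r-2$, it is the flag on an equivariant blow-up of $\pe$ with local coordinates
\[
\zeta_1,\dots,\zeta_n,\ z_2/z_1,\ z_3/z_2,\dots,z_r/z_{r-1}.
\]
In both cases a section $\zeta^xz^\alpha$ is a monomial in the local coordinates. Its exponent is $(x,\alpha_r,\dots,\alpha_2)$ in the first case and $(x,A_2,\dots,A_r)$ in the second, where
\[
A_i=\alpha_i+\dots+\alpha_r,\qquad A_1=w,\qquad A_{r+1}=0.
\]
We may therefore use $(x_1,\dots,x_n,\alpha_1,\dots,\alpha_r,w_{n+1},\dots,w_d)$ as integral coordinates on $\RR^{n+r-1}\times N^1(\pe)_\RR$. Define linear functions on this space by
\begin{equation}\label{lambda}
u=\sum_{i=1}^r\alpha_iu_i-\sum_{j=1}^nx_jv_j^*,\qquad \lambda_j=b_jw+w_j-\langle u,v_j\rangle .
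\end{equation}
Then $(\alpha_1,\dots,\alpha_r,\lambda_1,\dots,\lambda_d)$ is another system of integral coordinates.

The \emph{leading exponent} of a nonzero form $f=\sum f_\alpha e^\alpha$ is the lexicographically largest $\alpha$ with $f_\alpha\neq0$.

\begin{lemma}\label{semigroup}
A lattice point $(\alpha,\lambda)$ belongs to $\Gamma(\pe)$ if and only if there is a form $f$ with leading exponent $\alpha$ such that $(b_j-a_j)\delta_{q(j)}(f)\leq\lambda_j$ for all $j$.
\end{lemma}

\begin{proof}
The section of weight $u$ given by $f$ is $\chi^{-u}f=\sum f_\alpha\zeta^{x(\alpha)}z^\alpha$, where $x(\alpha)_j=\langle\sum\alpha_iu_i-u,v_j\rangle$. Each of its monomials determines $u$, by \eqref{lambda}. Hence sections of different weights share no monomials, and every value is the value of an isotypical section.

Fix $u$ and $w$. Then $x(\alpha)_j$ is constant if $a_j=b_j$, and is a constant minus $(b_j-a_j)\alpha_i$ if $q(j)=p_i$. So minimizing $x(\alpha)$ lexicographically amounts to maximizing $(\alpha_1,\dots,\alpha_m)$. For both kinds of standard flag, minimizing the remaining coordinates then maximizes $(\alpha_{m+1},\dots,\alpha_r)$. Thus the value comes from the leading exponent of $f$, and the lemma follows from \eqref{sections}.
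\end{proof}

\section{Vanishing orders along a rational normal curve}\label{forms}

Let $V_r=H^0(\PP^1,\cO(r-1))$, and let $l_q$ be a linear form vanishing at $q\in\PP^1$. For $r\geq2$, the hyperplanes $l_qV_{r-1}\subset V_r$ are the points of a rational normal curve in $\PP(V_r)$, and every such curve has this form. We use $q$ for the corresponding point. For $r=1$ we put $\delta_q(f)=\deg f$.

Dividing by $l_p$, we regard the top coefficient $g$ of $f$ at $p$ as an element of $\Sym V_{r-1}$. Geometrically, we are projecting the curve from $p$. A basis adapted to both hyperplanes shows that
\begin{equation}\label{other}
\delta_q(g)\leq\delta_q(f)\qquad\text{for } q\neq p.
\end{equation}

\subsection{Two inequalities}

\begin{lemma}\label{level}
Let $r\geq2$, let $0\neq f\in\Sym^wV_r$, and let $\ell=\max_{q\in\PP^1}\delta_q(f)$.

\textup{(a)} The top coefficient $g$ of $f$ at any point $p$ satisfies $\delta_p(g)\leq\ell-\delta_p(f)$.

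\textup{(b)} We have $\sum_{q\in\PP^1}(\ell-\delta_q(f))\leq(r+1)\ell-2w$.
\end{lemma}

\begin{proof}
Take an affine coordinate $t$ vanishing at $p$, and write $f$ as a polynomial in the basis $y_i=t^i$ of $V_r$. Then $\delta_p(f)=\deg_{y_0}f$ and $\delta_p(g)=\deg_{y_1}g$. The polynomial
\begin{equation}\label{shift}
f(y_0+\mu,\ y_1+\mu t,\ \dots,\ y_{r-1}+\mu t^{r-1})
\end{equation}
has degree $\ell$ in $\mu$. Substituting $t=\eta/\mu$ gives a Laurent polynomial whose terms have total degree at most $\ell$ in $(\mu,\eta)$. Its highest power of $\mu$ is $\mu^{\delta_p(f)}$, with coefficient $g(y_1+\eta,y_2,\dots,y_{r-1})$. This proves (a).

For (b), let $K_1=V_{r-1}\otimes\cO(-1)$ and $K_2=V_{r-2}\otimes\cO(-2)$ be the subbundles of $V_r\otimes\cO_{\PP^1}$ whose fibers at $q$ consist of the binary forms divisible by $l_q$ and by $l_q^2$. The bundle $\Sym^wV_r\otimes\cO_{\PP^1}$ has a filtration with quotients $\Sym^{w-i}K_1\otimes\cO(i(r-1))$, and $f$ defines a nonzero section $\theta$ of the quotient with $i=\ell$. At a general point $q$, the value of $\theta$ is the top coefficient of $f$ at $q$. By (a) it lies in the fiber of $\Sym^{w-\ell}K_2$. So $\theta$ is a section of a direct sum of line bundles of degree
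\[
\ell(r-1)-2(w-\ell)=(r+1)\ell-2w.
\]
Near $p$, the section $\theta$ is the coefficient of $\mu^\ell$ in \eqref{shift}, which is divisible by $t^{\ell-\delta_p(f)}$. Counting the zeros of $\theta$ gives (b).
\end{proof}

\subsection{Hankel determinants}
For a binary form $\varphi$ of degree $r+1-2h$, with $h\geq0$, put
\[
F_r(\varphi)=\det\big(\varphi\,t^{i+j}\big)_{0\leq i,j<h}\in\Sym^hV_r .
\]
The entries are elements of $V_r$, and $F_r(\varphi)=1$ if $h=0$. Up to a nonzero scalar this does not depend on the coordinate $t$. If $t$ vanishes at $q$, only the entry with $i=j=0$ can be nonzero at $q$. This gives the first two of the following properties.

\begin{itemize}
\item[(H1)] If $\varphi=l_q\psi$, then $\delta_q(F_r(\varphi))=0$, and the top coefficient at $q$ is $F_{r-1}(\psi)$.
\item[(H2)] If $\varphi(q)\neq0$ and $h\geq1$, then $\delta_q(F_r(\varphi))=1$, and the top coefficient at $q$ is a nonzero multiple of $F_{r-1}(l_q\varphi)$.
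\item[(H3)] For any $h+1$ distinct points $q_0,\dots,q_h$, the determinant $F_r(l_q\psi)$ is a linear combination of the $F_r(l_{q_i}\psi)$.
\end{itemize}
Property (H3) is Lagrange interpolation, since $F_r(l\psi)$ is homogeneous of degree $h$ in the linear form $l$.

\subsection{Top coefficients and leading exponents}
Fix a nonempty finite set $Q\subset\PP^1$ and nonnegative integers $c=(c_q)_{q\in Q}$. Let $S_r(w,c)\subseteq\Sym^wV_r$ be the space of forms with $\delta_q\leq c_q$ for all $q\in Q$. Call a product $F_r(\varphi_1)\cdots F_r(\varphi_k)$ of determinants of positive degree \emph{$c$-admissible} if, for each $q\in Q$, at most $c_q$ of the $\varphi_i$ are nonzero at $q$. By (H1) and (H2), such a product of degree $w$ lies in $S_r(w,c)$.

The next proposition is in essence the inductive step of Castravet and Tevelev in the proof of \cite[Theorem 1.2]{CT}, and the idea of exchanging points by linear relations among the determinants is theirs. We give a complete proof, because we need this exact form of it, in every characteristic.

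\begin{proposition}\label{restriction}
\textup{(a)} The space $S_r(w,c)$ is spanned by $c$-admissible products.

\textup{(b)} Let $r\geq2$, $p\in Q$ and $0\leq\alpha\leq\min\{w,c_p\}$. Consider the integers $\ell$ such that
\begin{equation}\label{star}
\alpha\leq\ell\leq w,\qquad \alpha+\sum_{q\in Q\smallsetminus\{p\}}(\ell-c_q)_+\leq r\ell-2(w-\alpha).
\end{equation}
If there are none, no $f\in S_r(w,c)$ has $\delta_p(f)=\alpha$. Otherwise let $\ell$ be the largest one, and put $c'_p=\ell-\alpha$ and $c'_q=c_q$ for $q\neq p$. Then the top coefficients at $p$ of the forms $f\in S_r(w,c)$ with $\delta_p(f)=\alpha$ are exactly the nonzero elements of $S_{r-1}(w-\alpha,c')$.
\end{proposition}

\begin{proof}
For $r=1$ part (a) is clear, since $F_1(1)$ spans $V_1$. Let $r\geq2$ and assume (a) for $r-1$.

Suppose that $f\in S_r(w,c)$ has $\delta_p(f)=\alpha$. By Lemma \ref{level}(b), the integer $\max_q\delta_q(f)$ satisfies \eqref{star}, so it is at most $\ell$. By Lemma \ref{level}(a) and \eqref{other}, the top coefficient of $f$ lies in $S_{r-1}(w-\alpha,c')$.

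Conversely, let $g=F_{r-1}(\psi_1)\cdots F_{r-1}(\psi_k)$ be a $c'$-admissible product of degree $w-\alpha$. We show that $g$ is a linear combination of top coefficients of $c$-admissible products with $\delta_p=\alpha$. This proves (b). It also proves (a), by induction on $\delta_p(f)$.

Using (H3) to replace repeated roots by new points, we may assume that each $\psi_i$ is squarefree. If $h_i$ is the degree of the $i$-th factor, then $\psi_i$ has $r-2h_i$ roots. Let $n_q$ be the number of $\psi_i$ that vanish at $q$. Then
\begin{equation}\label{count}
\sum_{q\in\PP^1}n_q=rk-2(w-\alpha),\qquad n_q\geq k-c'_q\quad(q\in Q).
\end{equation}
If $k>\ell$, then $n_p\geq\alpha$ and $k\leq w$, so \eqref{count} shows that $k$ satisfies \eqref{star}. This contradicts the choice of $\ell$. Hence $k\leq\ell$.

Put $m_q=(\ell-c'_q)_+$ for $q\in Q$ and $m_q=0$ otherwise, so that $m_p=\alpha$. Call $\epsilon_q=(m_q-n_q)_+$ the \emph{shortfall} at $q$. By \eqref{count} and \eqref{star},
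\[
\epsilon_q\leq\ell-k,\qquad\sum_qm_q\leq r\ell-2(w-\alpha).
\]
Suppose that $\sum\epsilon_q>r(\ell-k)$. Then more than $r$ points have positive shortfall, and
\[
\sum_qn_q\geq\sum_qm_q-r(\ell-k)>\sum_q(m_q-\epsilon_q)=\sum_q\min\{m_q,n_q\}.
\]
So $n_q>m_q$ for some point $q$, which is a root of some $\psi_i$. At least $2h_i+1$ points of positive shortfall are not roots of $\psi_i$. By (H3), $g$ is a linear combination of products in which the root $q$ of $\psi_i$ is replaced by one of these points. In each new product no shortfall has increased, and the total shortfall has decreased. Repeating this step, we may assume that $\sum\epsilon_q\leq r(\ell-k)$.

Now there are squarefree forms $\psi_{k+1},\dots,\psi_\ell$ of degree $r$, of which at least $\epsilon_q$ vanish at each $q$. To obtain them, list each point $q$ consecutively $\epsilon_q$ times, distribute the list cyclically among the $\ell-k$ forms, and add new roots as needed. Their determinants $F_{r-1}(\psi_i)$ equal $1$. So $g=\prod_{i=1}^\ell F_{r-1}(\psi_i)$, and at least $m_q$ of the $\psi_i$ vanish at each $q$.

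Choose $\alpha$ of the $\psi_i$ that vanish at $p$, and put $\varphi_i=\psi_i/l_p$ for them. These $\varphi_i$ are nonzero at $p$. Put $\varphi_i=l_p\psi_i$ for the others. By (H1) and (H2), the product $\prod F_r(\varphi_i)$ has $\delta_p=\alpha$, and its top coefficient at $p$ is a nonzero multiple of $g$. Exactly $\alpha\leq c_p$ of the $\varphi_i$ are nonzero at $p$. At any other $q\in Q$, at most $\ell-m_q\leq c_q$ of them are nonzero. After omitting the factors equal to $1$, the product is therefore $c$-admissible.
\end{proof}

Let $p_1,\dots,p_r\in Q$ be distinct. Given real numbers $\alpha_i$, $\ell_i$ and $c_q$, put
\[
c_q^{(i)}=\begin{cases}\ell_k-\alpha_k&\text{if } q=p_k\text{ with } k<i,\\ c_q&\text{otherwise,}\end{cases}
\]
and consider the following conditions, for $i=1,\dots,r$:
\begin{equation}\label{system}
\begin{gathered}
0\leq\alpha_i\leq c_{p_i},\qquad \alpha_i\leq\ell_i\leq A_i,\\
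\sum_{q\in Q\smallsetminus\{p_i\}}\big(\ell_i-c_q^{(i)}\big)_+\leq(r-i+1)\,\ell_i-A_i-A_{i+1}.
\end{gathered}
\end{equation}
For $i=r$ they say that $\ell_r=\alpha_r$ and $0\leq\alpha_r\leq c_q^{(r)}$ for all $q$. In particular, the system forces all $c_q$ to be nonnegative.

\begin{corollary}\label{leading}
Take a basis of $V_r$ dual to $p_1,\dots,p_r$. A vector $\alpha\in\ZZ^r$ is the leading exponent of a form in $S_r(A_1,c)$ if and only if \eqref{system} has an integer solution $\ell_1,\dots,\ell_r$.
\end{corollary}

\begin{proof}
The case $r=1$ is clear. A form has leading exponent $\alpha$ exactly when $\delta_{p_1}=\alpha_1$ and its top coefficient at $p_1$ has leading exponent $(\alpha_2,\dots,\alpha_r)$, in the basis of $V_{r-1}$ dual to $p_2,\dots,p_r$. The conditions on $\ell_1$ for $i=1$ are \eqref{star}. The conditions for $i\geq2$ form the system \eqref{system} in rank $r-1$, with $c_{p_1}$ replaced by $\ell_1-\alpha_1$. They remain true when $\ell_1$ increases, so we may take $\ell_1$ to be the largest solution of \eqref{star}. Now apply Proposition \ref{restriction}(b) and induction.
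\end{proof}

\section{The global Okounkov body of $\pe$}\label{body}

\subsection{The inequalities}
Let $\cE$ be of hyperplane type, fix a standard flag, and suppose that $P$ lies on a rational normal curve. Then so does $\overline P$, which either equals $P$ or consists of $r$ independent points. Let $\mathcal C$ be the set of real vectors $(\alpha,\lambda,c,\ell)$ that satisfy \eqref{system} with $Q=\overline P$, together with
\begin{equation}\label{rays}
(b_j-a_j)\,c_{q(j)}\leq\lambda_j\qquad(1\leq j\leq d).
\end{equation}
An inequality $\sum_q(t_q)_+\leq T$ is equivalent to the inequalities $\sum_{q\in J}t_q\leq T$ for all subsets $J$. Hence $\mathcal C$ is a rational polyhedral cone.

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\cE$ be a toric vector bundle of hyperplane type, of any rank $r\geq2$, on a smooth projective toric variety. Suppose that $P$ lies on a rational normal curve. Then, for every standard flag, $\Delta(\pe)$ is the rational polyhedral cone
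\[
\big\{(\alpha,\lambda)\in\RR^{r+d}\ \big|\ \text{\eqref{system} and \eqref{rays} have a real solution }(c,\ell)\big\}.
\]
Moreover, $\Gamma(\pe)$ consists of the lattice points $(\alpha,\lambda)$ for which there is an integer solution, and it is finitely generated.
\end{theorem}

\begin{proof}
By Lemma \ref{semigroup}, a lattice point $(\alpha,\lambda)$ lies in $\Gamma(\pe)$ exactly when $\alpha$ is a leading exponent in $S_r(A_1,c)$ for some nonnegative integers $c_q$ satisfying \eqref{rays}. By Corollary \ref{leading}, $\Gamma(\pe)$ is therefore the projection of the semigroup of lattice points of $\mathcal C$. That semigroup is finitely generated by Gordan's lemma, and it spans $\mathcal C$. So $\Gamma(\pe)$ is finitely generated and spans the projection of $\mathcal C$, which is a closed rational polyhedral cone.
\end{proof}

\begin{remark}
The auxiliary variables can be eliminated by taking each of them as large as possible. For $q\in P$, take $c_q$ to be the minimum of $\lambda_j/(b_j-a_j)$ over the rays with $q(j)=q$. For $q\in\overline P\smallsetminus P$, take $c_q=w$. Then take successively
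\[
\ell_i=\min\Big\{A_i,\ \min_J\frac{\sum_{q\in J}c_q^{(i)}-A_i-A_{i+1}}{|J|-(r-i+1)}\Big\},
\]
where $J$ runs over the subsets of $\overline P\smallsetminus\{p_i\}$ with more than $r-i+1$ elements.
\end{remark}

\begin{remark}
Finite generation persists if we also allow, on rays outside $\tau$, filtrations whose only proper nonzero subspace is an arbitrary line, spanned by some $g\in E$. Such a ray imposes a lower bound on $\ord_gf$. Consider the semigroup of integer vectors $(\alpha,c,(n_g))$ for which some form with leading exponent $\alpha$ has $\delta_q\leq c_q$ and $\ord_g\geq n_g$. All these quantities are additive in products. So this semigroup is generated by the semigroup of Corollary \ref{leading}, the vectors of the forms $g$, and the vectors that lower one $n_g$ by one. As before, $\Gamma(\pe)$ is obtained from it by adjoining the variables $\lambda_j$, imposing integral linear inequalities and projecting.
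\end{remark}

\begin{application}
Under the hypotheses of Theorem \ref{main}, the value semigroup of an ample line bundle $\mathcal L$ on $\pe$ is the intersection of $\Gamma(\pe)$ with a rational subspace. It is therefore finitely generated. By Anderson's theorem \cite{An}, $\pe$ has a flat degeneration to a toric variety whose normalization is defined by the polytope $\Delta(\mathcal L)$, and whose other fibers are all isomorphic to $\pe$. One flag serves for every $\mathcal L$, and the points of $P$ stay fixed. In the sagbi degenerations of Sturmfels and Xu \cite{SX} for blow-ups of projective space, the points move with the parameter.
\end{application}

\section{The necessity of the rational normal curve}\label{necessity}

In this section the characteristic is not two. ``Polyhedral'' does not include any rationality condition.

Let $P$ be a finite set in linearly general position in a projective space, with two distinguished points $p_1,p_2$. For a nonzero form $f$, let $\alpha_1=\delta_{p_1}(f)$, and let $\alpha_2$ be the value of $\delta_{p_2}$ on the top coefficient of $f$ at $p_1$. Let $\cK(P)$ be the closed convex cone spanned by the vectors
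\[
\big(\deg f,\ \alpha_1,\ \alpha_2,\ (c_q)_{q\in P}\big)\qquad\text{with } c_q\geq\delta_q(f).
\]
We first treat seven points in $\PP^3$, and then reduce the general case to that one by projection.

\subsection{The Cayley cubic}
Let $S\subset\PP^3$ be the cubic surface $\sum_{i=0}^31/y_i=0$. Its singularities are nodes at the four coordinate points. It contains the six edges of the coordinate tetrahedron and the three lines $y_a+y_b=y_c+y_d=0$, where $\{a,b,c,d\}=\{0,1,2,3\}$. We call the latter $L_1,L_2,L_3$. There are no other lines on $S$, because on a line not contained in a coordinate plane the poles of the $1/y_i$ must cancel in pairs. The $L_i$ avoid the nodes, and each of them meets an edge. They form the plane section $\sum y_i=0$, and they are not concurrent because the characteristic is not two.

Fix an edge $C$, and distinct points $Q_1,Q_2\in S$ such that the line $\Lambda=Q_1Q_2$ meets no edge. For a nonzero form $f$, let $\nu_1$ be its order along $S$. After dividing $f$ by that power of the equation of $S$, let $\nu_2$ be the order along $C$ of its restriction to $S$.

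\begin{lemma}\label{cayley}
The closed convex cone $\cK$ spanned by the vectors $(\deg f,m_1,m_2,\nu_1,\nu_2)$, with $m_i\leq\mult_{Q_i}f$, is not polyhedral.
\end{lemma}

\begin{proof}
The line $\Lambda$ is not contained in $S$, and it meets $S$ in a divisor $Q_1+Q_2+Q_3$ supported at smooth points of $S$. Possibly $Q_3$ equals $Q_1$ or $Q_2$. Let $\widetilde S$ be obtained by resolving the nodes and blowing up these three points, the last one being infinitely near in the tangent case. Let $E_1,E_2,E_3$ be the total exceptional divisors, and let $H$ be the hyperplane class. The planes through $\Lambda$ define a morphism $\widetilde S\to\PP^1$, with fiber class $F=H-E_1-E_2-E_3$. We also write $C$ for its strict transform, so that $C\cdot F=1$. Let $W\subset N^1(\widetilde S)_\RR$ be the span of the components of the fibers.

\emph{Step 1: $E_1-E_2\notin W$.} The total transforms of the $L_i$ have self-intersection $-1$ and mutual intersection $1$, and they are orthogonal to the $E_j$. So the intersection form on the span of these six classes is nondegenerate, and we can choose a class $N$ in this span with prescribed values of $N\cdot L_i$ and $N\cdot E_j$.

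Take $N\cdot E_1=1$ and $N\cdot E_2=0$. Take $N\cdot E_3=1$ if $Q_3=Q_1$, and $N\cdot E_3=0$ otherwise. If $L_i$ meets $\Lambda$, at $Q_j$ say, take $N\cdot L_i=N\cdot E_j$. We can also arrange that
\[
N\cdot F=\sum_iN\cdot L_i-\sum_jN\cdot E_j=0 .
\]
Indeed, if some $L_i$ misses $\Lambda$, its value is still free. If all three meet $\Lambda$, then $\Lambda$ lies in their plane, since they are not concurrent. They then cut out $Q_1+Q_2+Q_3$ on $\Lambda$, and the equality holds automatically.

The class $N$ is orthogonal to the curves over the nodes. If $Q_3=Q_j$ with $j\leq2$, it is orthogonal to the curve $E_j-E_3$. A line in a plane section through $\Lambda$ meets $\Lambda$, so it is some $L_i$. Its strict transform has class $L_i-E_j$, and is orthogonal to $N$. Apart from these curves, each fiber has at most one component, because a plane cubic has at most one component that is not a line. Since $N\cdot F=0$, it follows that $N$ is orthogonal to $W$. But $N\cdot(E_1-E_2)=1$.

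\emph{Step 2: an upper bound.} Choose new coordinates with $Q_1=(0:0:1:0)$ and $Q_2=(0:0:0:1)$. On $\widetilde S$, the divisors of $y_0$ and $y_1$ contain $E_1+E_2+E_3$, that of $y_2$ contains $E_2$, and that of $y_3$ contains $E_1$. Consider a form of degree $w$, not vanishing on $S$, with multiplicity at least $m_i$ at $Q_i$ for $i=1,2$. Looking at its monomials, we see that its divisor is at least $m_1E_1+m_2E_2+(m_1+m_2-w)E_3$. Applying this to $f$ divided by the equation of $S$ to the power $\nu_1$, we find that
\[
(w-3\nu_1)H-(m_1-\nu_1)E_1-(m_2-\nu_1)E_2-(m_1+m_2-w+\nu_1)E_3-\nu_2C
\]
is pseudoeffective for each of the vectors $(w,m_1,m_2,\nu_1,\nu_2)$ spanning $\cK$. The same is then true on all of $\cK$. Put
\[
\Pi=\{(a,t)\in\RR^2\mid(3+a,\,2+a,\,1+a,\,0,\,t)\in\cK\}.
\]
For $(a,t)\in\Pi$, the class $3H-2E_1-E_2-tC+aF$ is pseudoeffective. Intersecting with $F$ gives $t\leq6$.

\emph{Step 3: the supremum of $t$ on $\Pi$ is $6$.} Consider the generic plane $y_1=sy_0$ through $\Lambda$, over the field of rational functions in $s$. It cuts $S$ in an integral cubic, which has multiplicity one at $Q_1$ and $Q_2$. It cuts $C$ in a rational point at which the cubic is regular. On this plane, the forms of degree $3k$ with multiplicities at least $2k$ at $Q_1$ and $k$ at $Q_2$ form a space of dimension $(k+1)(2k+1)$. Those divisible by the cubic form a subspace of dimension $(k-1)(2k-1)$. The quotient has dimension $6k$. So some such form $G(s;y_0,y_2,y_3)$ is nonzero on the cubic and vanishes on it to order at least $6k-1$ at the point of $C$.

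We may take $G$ to be a polynomial in $s$, of degree $b$ say. The form $y_0^b\,G(y_1/y_0;y_0,y_2,y_3)$ on $\PP^3$ has degree $3k+b$, and multiplicities at least $2k+b$ at $Q_1$ and $k+b$ at $Q_2$. It has $\nu_1=0$ and $\nu_2\geq6k-1$. Hence $\Pi$ contains a point with $t\geq6-1/k$.

\emph{Step 4.} Suppose that $\cK$ is polyhedral. Then $\Pi$ is a polyhedron, so the supremum is attained. Thus, for some $a$, the class
\[
M_1=3H-2E_1-E_2-6C+aF
\]
is pseudoeffective, and $M_1\cdot F=0$. Both parts of its Zariski decomposition have degree zero on $F$. So the negative part is supported in fibers, and the positive part is a multiple of $F$ by the Hodge index theorem. Hence $M_1\in W$. Exchanging $Q_1$ and $Q_2$ gives a class $M_2=3H-E_1-2E_2-6C+a'F$ in $W$. Subtracting, we get $E_1-E_2\in W$, which contradicts Step 1.
\end{proof}

\subsection{Seven points in $\PP^3$}
We use the standard Cremona transformation $(y_i)\mapsto(1/y_i)$, centered at four independent points. It induces an isomorphism in codimension one between the blow-up of $\PP^3$ at the four centers and at further points off the coordinate planes, and the blow-up at the centers and at the images of those points; see \cite{DO}. It sends planes through two centers to planes through the same two centers. It sends a plane through exactly one center to a quadric cone with that vertex containing the other three.

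\begin{proposition}\label{sevenpoints}
Let $P\subset\PP^3$ consist of seven points in linearly general position. If $\cK(P)$ is polyhedral, then $P$ lies on a quadric cone with vertex $p_1$.
\end{proposition}

We need a classical fact. Recall that $N+3$ points of $\PP^N$ in linearly general position lie on a unique rational normal curve.

\begin{lemma}\label{twoprojections}
Let $P\subset\PP^N$, with $N\geq3$, be a finite set in linearly general position. Suppose that for two different points $p,p'\in P$, projection from the point maps the rest of $P$ into a rational normal curve of $\PP^{N-1}$. Then $P$ lies on a rational normal curve.
\end{lemma}

\begin{proof}
We may assume that $|P|>N+3$. Let $R$ be the rational normal curve through $p$, $p'$ and $N+1$ other points of $P$. By uniqueness in $\PP^{N-1}$, its two projections are the given curves. So any other point $q\in P$ lies on a secant or tangent line of $R$ through $p$, and on one through $p'$. These lines are different, since $p,p',q$ are not collinear. If $q\notin R$, they span a plane meeting $R$ in a scheme of length at least four, which is impossible.
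\end{proof}

\begin{proof}[Proof of Proposition \ref{sevenpoints}]
Suppose that there is no such cone. Then $P$ does not lie on a twisted cubic. By Lemma \ref{twoprojections}, at most one point of $P$ is the vertex of a quadric cone containing $P$. We can therefore label the points $B_0,\dots,B_6$ so that $B_0=p_1$, $B_4=p_2$, and none of $B_0,B_1,B_2,B_3$ is such a vertex.

Let $Z$ be the blow-up of $\PP^3$ at $P$, and let $Y$ be the exceptional divisor over $B_0$. Let $v$ be the valuation of the function field of $Y$ given by the multiplicity at the direction of the line $B_0B_4$. For a divisor $D$ on $Z$, let $\nu_1(D)$ be the coefficient of $Y$, and put $\nu_2(D)=v\big((D-\nu_1(D)Y)|_Y\big)$. A form of degree $w$, together with integers $c_q\geq\delta_q$, is the same as an effective divisor of degree $w$ with assigned multiplicities $w-c_q$. For this divisor
\[
\nu_1=c_{p_1}-\alpha_1,\qquad\nu_2=w-\alpha_1-\alpha_2 .
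\]
Thus $\cK(P)$ is linearly isomorphic to the closed cone spanned by the triples $([D],\nu_1(D),\nu_2(D))$ with $D$ effective.

An isomorphism in codimension one changes this cone by a linear isomorphism. Indeed, it matches effective divisors and their classes, and it preserves $\nu_1$. The two functions $\nu_2$ are additive and agree on principal divisors with $\nu_1=0$. So their difference is a linear function of $([D],\nu_1(D))$.

Apply the Cremona transformation centered at $B_0,B_1,B_2,B_3$. The new points $B_0,\dots,B_3$, $B_4',B_5',B_6'$ are again in linearly general position. For a plane through four of them would give either four coplanar points of $P$, or a quadric cone containing $P$ with vertex at one of the centers. The divisor $Y$ becomes the plane $\Sigma=B_1B_2B_3$, and $v$ becomes the multiplicity at the point where $\Sigma$ meets the line $B_0B_4'$.

Now apply the Cremona transformation centered at $B_0,B_4',B_5',B_6'$. The plane $\Sigma$ contains no center, so we may write it as $\sum y_i=0$, and it becomes the Cayley cubic $S$. The point where $\Sigma$ meets the edge $B_0B_4'$ is blown up to the opposite edge $C$, so $v$ becomes $\ord_C$. The points $B_1,B_2$ become points $Q_1,Q_2\in S$. The line $Q_1Q_2$ meets no edge, since otherwise $B_1$, $B_2$ and two of the centers would be coplanar.

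Forgetting the multiplicities at the other five points now gives a linear map from $\cK(P)$ onto a dense subset of the cone $\cK$ of Lemma \ref{cayley}. If $\cK(P)$ were polyhedral, its image would be closed and polyhedral, contrary to that lemma.
\end{proof}

\subsection{Arbitrary rank}

\begin{theorem}\label{converse}
Let $\cE$ be of hyperplane type and of rank $r\geq4$, in characteristic different from two. If $\Delta(\pe)$ is polyhedral for a standard flag with first point $p_1$, then projection from $p_1$ maps $P\smallsetminus\{p_1\}$ into a rational normal curve of $\PP^{r-2}$.
\end{theorem}

\begin{proof}
We may assume that $|P|\geq r+3$, so that $p_1,p_2\in P$. For each $q\in P$ choose a ray with $q(j)=q$, and put $c_q=\lambda_j/(b_j-a_j)$. By Lemma \ref{semigroup}, the map $(\alpha,\lambda)\mapsto(w,\alpha_1,\alpha_2,c)$ sends $\Delta(\pe)$ onto a dense subset of $\cK(P)$. Hence $\cK(P)$ is polyhedral.

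Let $J\subset P\smallsetminus\{p_1,p_2\}$ have $r-4$ elements. Let $P'\subseteq P\smallsetminus J$ have seven elements, including $p_1$ and $p_2$, and let $P''\subset\PP^3$ be its projection from $J$. We claim that $\cK(P'')$ is obtained from $\cK(P)$ by setting $c_q=0$ for $q\in J$ and forgetting the $c_q$ with $q\notin P'$. Pulling back forms from $\PP^3$ shows that this polyhedral cone contains $\cK(P'')$.

For the other inclusion, take coordinates in which $p_1$, $p_2$ and the points of $J$ are coordinate points. Let $f$ be a form with $\delta_q(f)\leq c_q$ for all $q\in P$, and put $\epsilon=\sum_{q\in J}c_q$. Expand $f$ in the variables corresponding to $J$, and choose a coefficient $g$ that has the same pair $(\alpha_1,\alpha_2)$ as $f$. It is a form in the other four variables, and $0\leq\deg f-\deg g\leq\epsilon$. For $q\in P'$, let $\bar q$ be obtained from $q$ by setting the coordinates corresponding to $J$ equal to zero. Since $\bar q$ is a linear combination of $q$ and the points of $J$, the description of $\delta$ by translations gives
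\[
\delta_{\bar q}(g)\leq\delta_{\bar q}(f)\leq c_q+\epsilon .
\]
So the image of the vector of $f$ lies within a constant multiple of $\epsilon$ of $\cK(P'')$. This estimate passes to positive combinations and to limits, which proves the claim.

By Proposition \ref{sevenpoints}, the six points of $P'\smallsetminus\{p_1\}$ project from $J\cup\{p_1\}$ into a conic. A conic is determined by five of these points, so all the remaining points of $P$ project into the same conic. Now apply Lemma \ref{twoprojections} repeatedly. By descending induction on $|J|$, for every $J\subset P\smallsetminus\{p_1,p_2\}$ with $|J|\leq r-4$, projection from $J\cup\{p_1\}$ maps the rest of $P$ into a rational normal curve. The case $J=\emptyset$ is the theorem.
\end{proof}

\begin{corollary}\label{iff}
Let $\cE$ be of hyperplane type and of rank $r\geq4$, in characteristic different from two. The following are equivalent.
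\begin{enumerate}
\item $P$ lies on a rational normal curve.
\item $\Gamma(\pe)$ is finitely generated for every standard flag.
\item $\Delta(\pe)$ is polyhedral for every standard flag.
\end{enumerate}
If $P$ is general, then for any given standard flag, $\Delta(\pe)$ is polyhedral if and only if $|P|\leq r+2$.
\end{corollary}

\begin{proof}
Theorem \ref{main} shows that (1) implies (2), and (2) clearly implies (3). Every point of $P$ is the first point of some standard flag, since its ray can be put first in a maximal cone. So (3) implies (1), by Theorem \ref{converse} and Lemma \ref{twoprojections}.

Any $r+2$ or fewer points in linearly general position lie on a rational normal curve. If $P$ is general and $|P|\geq r+3$, its projection from any of its points consists of at least $r+2$ general points of $\PP^{r-2}$. These do not lie on a rational normal curve.
\end{proof}

We leave open what happens for a single standard flag when $P$ satisfies the conclusion of Theorem \ref{converse} but does not itself lie on a rational normal curve.

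\section{Examples}\label{examples}

\begin{example}
Let $r=2$. The system \eqref{system} forces $\ell_2=\alpha_2$ and $\ell_1=w$. It reduces to
\[
\alpha_1,\alpha_2\geq0,\qquad w-c_{p_1}\leq\alpha_2,\qquad\sum_{q\neq p_1}(w-c_q)_+\leq w-\alpha_2 .
\]
In the notation of \cite[\S5]{Go}, we have $\alpha_2=x_{n+1}$ and $w-\lambda_j/(b_j-a_j)=\gamma_j$. The last two conditions are the inequalities given there for the admissible sets contained in $B$ and in $C$. Those for the set $A$ are the inequalities \eqref{rays} with $a_j=b_j$.
\end{example}

\begin{example}
Let $X$ be any smooth projective toric surface. Assign distinct points of a twisted cubic to its rays, with any integers $a_j<b_j$. Two filtrations are always compatible, so this defines a toric bundle of rank four. Here $m=2=r-2$, so the standard flags lie on $\pe$, and Theorem \ref{main} applies for any number of rays.

To see the system \eqref{system} at work, take seven points, $w=4$ and $c_q=2$ for all $q$. This is the space of quartics singular at the seven points. For $\alpha_1=2,1,0$ the largest values of $\ell_1$ are $3,2,2$. The leading exponents are $(0,2,2,0)$, $(1,2,1,0)$, $(1,1,2,0)$, and the five exponents with $\alpha_1=2$ other than $(2,0,0,2)$. So the space has dimension eight, one more than the count $35-7\cdot4$ suggests.
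\end{example}

\begin{example}\label{seven}
Work over $\mathbf C$, and let $X$ be a smooth projective toric surface with seven rays. Assign seven general points of $\PP^3$ to the rays, with $a_j=0$ and $b_j=1$. By \cite[\S3]{GHPS}, the Cox ring of $\pe$ is finitely generated if and only if that of the blow-up of $\PP^3$ at these points is. The latter is finitely generated by \cite[Theorem 1.3]{CT}. So $\pe$ is a Mori dream space of dimension five. By Corollary \ref{iff}, its global Okounkov body is not polyhedral for any standard flag. If the seven points are moved onto a twisted cubic, it becomes rational polyhedral for every standard flag.
\end{example}

\end{document}
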